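\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Two-Sided and Asymptotically Linear Interior Estimates\\ for Generalized Forchheimer Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pressure of a slightly compressible fluid that obeys a Forchheimer law of arbitrary degree. The initial pressure is only locally integrable, and the boundary data are arbitrary. For non-negative initial data, the interior maximum of the pressure is bounded from above and from below, at every time, by one explicit functional of the data, up to a universal boundary term. The functional is the sum of a Darcy part, which is a local average, and a Forchheimer part, which is a principal eigenvalue. This gives a necessary and sufficient condition for interior boundedness. Under this condition the gradient, time derivative and Hessian are bounded as well. For large time, the interior $W^{1,\infty}$-norm is bounded linearly by the $L^1$-norm, for every degree and dimension.
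\end{abstract}

\section{Introduction}

At higher flow rates, the pressure gradient in a porous medium is no longer proportional to the velocity. Generalized Forchheimer equations account for this by adding powers of the speed to Darcy's law \cite{ABHI}. For a slightly compressible fluid they lead to the equation
\begin{equation}\label{eq}
p_t=\nabla\cdot(K(|\nabla p|)\nabla p),\qquad K(\xi)\approx(1+\xi)^{-a},
\end{equation}
where $a\in(0,1)$ increases with the degree of the law. For small gradients \eqref{eq} resembles the heat equation. For large gradients it resembles the singular $q$-Laplace equation with $q=2-a$.

Hoang and Kieu \cite{HK1} proved interior $L^\infty$-estimates for $p$, $\nabla p$, $p_t$, and interior $L^2$-estimates for $\nabla^2p$, for all degrees. Estimates up to the boundary followed in \cite{HK2}. The initial pressure in \cite{HK1} belongs to $L^\alpha$, with $\alpha\ge2$ and $\alpha>\alpha_*=an/q$, and the large-time bounds are high powers of norms of the boundary data. The same threshold $\alpha_*$ governs the local smoothing estimates for the $q$-Laplacian by DiBenedetto and Herrero \cite{DH} and by Bonforte, Iagar and V\'azquez \cite{BIV}, and the recent ones for systems in \cite{BDGL}. Data in the critical Marcinkiewicz space, which may become bounded only after a delay, are discussed in \cite{V}. These are all sufficient conditions, and they depend only on the distribution function of the data.

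We determine the size of the pressure for each non-negative initial datum. For $f\ge0$ let
\begin{equation}\label{Lam}
\begin{aligned}
\Lambda(t;f)&=\sup\Big\{\int_{\R^n}f|\phi|^{1/a}dx-t^{1/a}\int_{\R^n}|(-\Delta)^{q/2}\phi|^{1/a}dx:\ \phi\in\mathcal S(\R^n),\ \|\phi\|_{L^{1/a}}=1\Big\},\\
D(t;f)&=\sup_x\ t^{-n/2}\int_{B_{\sqrt t}(x)}f\,dy,\qquad\qquad \N(t;f)=\Lambda(t;f)+D(t;f).
\end{aligned}
\end{equation}
In the whole space our first result, Theorem \ref{main}, reads
\[
C^{-1}\N(Ct;p_0)\le\|p(t)\|_{L^\infty}\le C\N(t/C;p_0)\qquad\text{for all }t>0\text{ and all }p_0\ge0.
\]
In a domain it holds locally, with an additive term that does not depend on the boundary data. For Forchheimer's two-term law $a=1/2$, and $\Lambda(t;f)$ is the top of the spectrum of the linear operator $f-t^2(-\Delta)^{3/2}$. The hypothesis on $\alpha$ in \cite{HK1} is thus replaced by the finiteness of $\Lambda$, which is also necessary.

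Our second result, Theorem \ref{asym}, shows that the threshold $\alpha_*$ disappears for large time. Once $\Lambda$ is finite at some time, one has for $U'\Subset V$
\[
\limsup_{t\to\infty}\|p(t)\|_{W^{1,\infty}(U')}\le C\limsup_{t\to\infty}\|p(t)\|_{L^1(V)}.
\]
This lowers the exponents in the asymptotic estimates of \cite{HK1} for $p$ and $\nabla p$ to one.

The quantity $\Lambda$ encodes a trace inequality of Maz'ya's type, that is, domination by the Bessel capacity of order $q$ and exponent $1/a$. This capacity occurs in the elliptic theory of Phuc and Verbitsky \cite{PV}. Its analogue for the fast diffusion equation appears in Pierre's description of admissible initial measures \cite{Pi}. We use the potential estimate of Kilpel\"ainen and Mal\'y \cite{KM} and the $L^1$-bound of B\'enilan and Crandall \cite{BC} for the time derivative. The latter needs exact homogeneity, which no Forchheimer law has. We therefore compare $p$ with a $q$-Laplace flow on a well-chosen time interval. The tolerance in this comparison grows with the value of $p$, which makes the errors from all levels summable. The Darcy range requires a separate argument.

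The upper estimates hold for data of either sign, but the lower estimate needs $p_0\ge0$. For $p_t$ and $\nabla^2p$ we weaken the hypotheses of \cite{HK1}, but we do not find the optimal dependence on the data.

Section \ref{back} presents the model and the basic inequalities. Section \ref{mass} shows that the local masses of the pressure decrease by a fixed factor in unit time. Section \ref{press} contains the two-sided estimate and its consequences. Derivatives are treated in section \ref{deriv}, and large time in section \ref{large}. Two auxiliary lemmas are proved in the Appendix.

\section{Background}\label{back}

Let $U\subset\R^n$ be open, $n\ge2$. The generalized Forchheimer equation is $g(|v|)v=-\nabla p$, where
\[
g(z)=a_0+a_1z^{\alpha_1}+\dots+a_Nz^{\alpha_N},\qquad N\ge1,\quad 0=\alpha_0<\alpha_1<\dots<\alpha_N,
\]
with $a_i\ge0$ and $a_0,a_N>0$. Let $z(\xi)\ge0$ solve $zg(z)=\xi$, and put $K(\xi)=1/g(z(\xi))$. Then $v=-\A(\nabla p)$ with $\A(y)=K(|y|)y$, and the reduced pressure equation of \cite{HK1} is \eqref{eq}. Set
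\[
a=\frac{\alpha_N}{1+\alpha_N},\qquad q=2-a,\qquad s=\frac1a,\qquad \kappa=\frac1{q-1}=1+\alpha_N,\qquad \lambda=\frac qa .
\]
Then $1<q<2$ and $\lambda>q$. The exponents $s,\kappa$ are conjugate, $\kappa-1=a\kappa$, $q'=1+\kappa$ and $\alpha_*=n/\lambda$.

\textbf{Notation.} Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and $g$. We write $f^+=\max\{f,0\}$, $f(E)=\int_Ef\,dx$, $\A_\infty(y)=|y|^{q-2}y$ and $\Delta_qu=\nabla\cdot\A_\infty(\nabla u)$.

The function $K$ satisfies
\begin{equation}\label{K}
c(1+\xi)^{-a}\le K(\xi)\le C(1+\xi)^{-a},\qquad -aK\le\xi K'\le0,\qquad \xi^2|K''|\le CK.
\end{equation}
The first two properties are in \cite[section 2]{HK1}. The third follows by differentiating $zg(z)=\xi$ twice.

After a linear change of time we may assume $a_N=1$. Then $z^\kappa\le\xi$, and
\[
0\le\xi^{q-1}-z\le\xi^{q-2}(\xi-z^\kappa)=\xi^{q-2}\sum_{i<N}a_iz^{1+\alpha_i}.
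\]
We use the last expression for $\xi\ge1$ and the trivial bound $\xi^{q-1}$ for $\xi\le1$. This gives $|\A(y)-\A_\infty(y)|\le C|y|^{q-1-\delta}$, where $\delta=\min\{(\alpha_N-\alpha_{N-1})/\kappa,(q-1)/2\}$.

\textbf{Scaling.} Given $M,T>0$, let $\ell=(T/M^a)^{1/q}$ and $G=M/\ell=(M^2/T)^{1/q}$. If $p$ solves \eqref{eq}, then
\begin{equation}\label{scale}
\tilde p(x,t)=M^{-1}p(x_0+\ell x,Tt)
\end{equation}
solves
\begin{equation}\label{eqG}
p_t=\nabla\cdot\A_G(\nabla p),\qquad \A_G(y)=G^{1-q}\A(Gy).
\end{equation}
With $\eps=CG^{-\delta}$ we have
\begin{equation}\label{struct}
|\A_G(y)|\le|y|^{q-1},\qquad|\A_G(y)|^{q'}\le\A_G(y)\cdot y,\qquad|\A_G(y)-\A_\infty(y)|\le\eps|y|^{q-1-\delta}.
\end{equation}
If $\eps\le1/2$, it follows that
\begin{equation}\label{coerc}
|y|^q\le2\A_G(y)\cdot y+2\eps .
\end{equation}
Each equation \eqref{eqG} is invariant under $p\mapsto-p$, under adding constants, and under the parabolic scaling $p\mapsto r^{-1}p(rx,r^2t)$.

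The function $\Lambda(t;f)\in[0,\infty]$ is non-increasing in $t$ and non-decreasing in $f$. For $\tilde f(x)=M^{-1}f(x_0+\ell x)$,
\begin{equation}\label{Lscale}
\Lambda(t;\tilde f)=M^{-1}\Lambda(Tt;f).
\end{equation}
Let $\mathcal J=(1-\Delta)^{-q/2}$. For $0\le f\in L^1(\R^n)$, let $[f]$ be the least number such that
\[
\int_{\R^n}\big(\mathcal J(f\one_E)\big)^\kappa dx\le[f]^{\kappa-1}f(E)\qquad\text{for all compact sets }E.
\]

\begin{lemma}[cf. \cite{AH}, Theorem 7.2.1 and section 3.6]\label{trace}
Let $0\le f\in L^1(\R^n)$ and $\eta>0$.

{\rm(i)} If $\Lambda(\eta^a;f)\le\eta$, then $[f]\le C\eta$. If $[f]\le\eta$, then $\Lambda(C\eta^a;f)\le C\eta$.

{\rm(ii)} With the sum taken over dyadic cubes $Q$ of side $r_Q\le1$,
\begin{equation}\label{wolff}
\int_{\R^n}(\mathcal Jf)^\kappa dx\le C\sum_Q|Q|\big(r_Q^{q-n}f(Q)\big)^\kappa .
\end{equation}
\end{lemma}

Indeed, the theorem cited says that $[f]$ is comparable to the best constant $F$ in $\int f|\mathcal Jh|^s\le F\|h\|_{L^s}^s$. Part (i) follows because $\|\mathcal J^{-1}\phi\|_{L^s}$ is comparable to $\|\phi\|_{L^s}+\|(-\Delta)^{q/2}\phi\|_{L^s}$; see \cite[Chapter V]{St}. Part (ii) follows from the Muckenhoupt--Wheeden inequality $\|\mathcal Jf\|_{L^\kappa}\le C\|\sup_{r\le1}r^{q-n}f(B_r(\cdot))\|_{L^\kappa}$.

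\textbf{Solutions.} Let $V$ be bounded and open. A \emph{weak solution} in $V\times[0,T]$ is a distributional solution in $C([0,T];L^2(V))\cap L^q(0,T;W^{1,q}(V))$. We use two standard consequences of monotonicity \cite{Li}. First, given a weak solution and $f\in L^2(V)$, there is a weak solution with the same lateral data and with initial value $f$. Second, if $p_1,p_2$ are weak solutions and $(p_1-p_2)^+\in L^q(0,T;W^{1,q}_0(V))$, then $\|(p_1-p_2)^+(t)\|_{L^1(V)}$ is non-increasing.

A \emph{solution with initial datum $p_0\in L^1_{\rm loc}(U)$} is a function $p$ with $p(0)=p_0$ that, for all $V\Subset U$ and $T>0$, is a limit of weak solutions in $C([0,T];L^1(V))$. This class contains the solutions considered in \cite{HK1}. By $L^1$-contraction it also contains a solution of the Dirichlet problem of \cite{HK1} for every $p_0\in L^1(U)$.

The next two lemmas are proved in the Appendix. The first is the absolute bound typical of fast diffusion, cf. \cite{DH,BIV}. The second is obtained by Bernstein's method.

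\begin{lemma}\label{barrier}
If $p$ is a weak solution of \eqref{eqG} in $B_R\times[0,T]$, then for $t\le T$
\[
\int_{B_{R/2}}\big(p(t)-C(t/R^q)^s\big)^+dx\le\int_{B_R}p^+(0)\,dx .
\]
\end{lemma}

\begin{lemma}\label{grad}
If $p$ is a weak solution of \eqref{eq} with $|p|\le M$ in $B_R\times[0,T]$, then
\[
|\nabla p|\le C\Big(\frac MR+\frac M{\sqrt T}+\Big(\frac{M^2}T\Big)^{1/q}\Big)\quad\text{in }B_{R/2}\times[T/2,T].
\]
\end{lemma}

Let $p$ be a solution and $V\Subset U$. In the $j$-th approximating weak solution, keep the lateral data and replace the initial value by $\max\{-j,\min\{p_0,j\}\}$. The resulting weak solutions $p^j$ still converge to $p$ in $C([0,T];L^1(V))$, by contraction. By Lemma \ref{barrier} each of them is bounded on compact subsets of $V\times[0,T]$. We call them the \emph{bounded approximations} of $p$.

\textbf{Energy inequality.} Fix $\beta=\min\{1/n,\delta/2,a/2\}$ and $\gamma=(1+\beta)(q-1)$. Then $1+\beta<q$ and $\gamma<1$. For $z>k>0$ define
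\[
\Phi_k(z)=\int_k^z\big(1-(k/y)^\beta\big)dy,\qquad H_k=(\Phi_k')^q(\Phi_k'')^{1-q},\qquad\Gamma_k(z)=\int_k^z\Phi_k''(y)^{1/q}dy,
\]
and let all three vanish for $z\le k$. For $z>k$ we have $\Phi_k''=\beta k^\beta z^{-1-\beta}$, and direct computation gives
\begin{equation}\label{Phi}
c(z-2k)^+\le\Phi_k\le z-k,\qquad cH_k\le(z/k)^{\beta q}\,\Gamma_k^q\le CH_k,\qquad\Gamma_k^q\le Cz^{q-1}.
\end{equation}
For a weak solution of \eqref{eqG} and a Lipschitz cut-off function $\zeta(x)\ge0$,
\begin{equation}\label{energy}
\frac d{dt}\int\Phi_k(p)\zeta^q+\int\Phi_k''(p)\,\A_G(\nabla p)\cdot\nabla p\,\zeta^q\le q\int\Phi_k'(p)|\A_G(\nabla p)|\zeta^{q-1}|\nabla\zeta| .
\end{equation}
By \eqref{struct} and Young's inequality, the right-hand side is at most half of the second integral plus $C\int H_k(p)|\nabla\zeta|^q$. On $\{p>k\}$ we also have $r^{-1}|\A_G|\le\theta\Phi_k''|\A_G|^{q'}+C_\theta r^{-q}(\Phi_k'')^{1-q}$ for each $\theta>0$. Hence, for open sets $E\subset E'$ with $\dist(E,\partial E')\ge r/2$,
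\begin{equation}\label{flux}
\frac1r\int_0^1\!\!\int_{E\cap\{p>k\}}|\A_G(\nabla p)|\le\theta\int_{E'}(p(0)-k)^++C_\theta\frac{k^{q-1}}{r^q}\int_0^1\!\!\int_{E'\cap\{p>k\}}\Big(\frac pk\Big)^\gamma .
\end{equation}

\section{Local mass estimates}\label{mass}

Write $I_qf=|\cdot|^{q-n}*f$. Let $0<\eta\le1$, and let $0\le\mu\in L^1(\R^n)$ satisfy
\begin{equation}\label{H}
\mu(\R^n)\le\eta,\qquad\int_B\big(I_q(\mu\one_B)\big)^\kappa dx\le\eta^{\kappa-1}\mu(B)\quad\text{for all balls $B$ of radius at most }2.
\end{equation}
We measure local averages against the majorant
\[
\omega(x,r)=\omega_\mu(x,r)=\frac1r\Big(\eta+\int_{\R^n}(r+|x-y|)^{1-n}\mu(y)\,dy\Big).
\]
The function $r\omega(x,r)$ is non-increasing in $r$, and $r^n\omega(x,r)$ is non-decreasing. Moreover,
\[
\eta\le\omega(x,1)\le2\eta,\qquad\mu(B_r(x))\le2^{n-1}r^n\omega(x,r),\qquad\omega(y,r)\le C\omega(x,r)\ \text{ if }|x-y|\le8r.
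\]

\begin{lemma}\label{carleson}
For $R\le1$,
\[
\int_{B_R(x_0)}\int_0^R\big(r^q\omega(x,r)\big)^\kappa\frac{dr}r\,dx\le C\eta^{\kappa-1}R^n\omega(x_0,R).
\]
\end{lemma}

\begin{proof}
By \eqref{H}, $\mu(B_r(x))\le C\eta r^{n-\lambda}$ for $r\le2$. Since $\lambda>1$, a dyadic summation gives $\omega(x_0,R)\le C\eta R^{-\lambda}$. The function $r^q\omega(x,r)$ changes by a bounded factor on each dyadic interval, and $\kappa>1$. So, for $x\in B_R(x_0)$, the inner integral is at most
\[
C\Big(\int_0^Rr^{q-1}\omega(x,r)\,dr\Big)^\kappa\le C\big(I_q(\mu\one_{B_{2R}(x_0)})(x)\big)^\kappa+C\big(R^q\omega(x_0,R)\big)^\kappa .
\]
Now integrate, and use \eqref{H} and the identity $(R^q\omega)^\kappa=(R^\lambda\omega)^{\kappa-1}\omega$.
\end{proof}

\begin{proposition}\label{step}
For each $\theta\in(0,1)$ there are $\eta\in(0,1)$ and $G_0,C_\theta>0$ with the following property. Let $\mu$ satisfy \eqref{H}, let $G\ge G_0$ and $R_0>10$, and let $p$ be a bounded weak solution of \eqref{eqG} in $B_{R_0}\times[0,1]$. If
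\begin{equation}\label{in}
\int_{B_r(x)\cap B_{R_0}}p^+(0)\le r^n\omega(x,r)\qquad\text{for all }x\in\R^n,\ r\le1,
\end{equation}
then
\begin{equation}\label{out}
\int_{B_r(x)\cap B_{R_0-10}}(p(1)-C_\theta)^+\le\theta r^n\omega(x,r)\qquad\text{for all }x\in\R^n,\ r\le1.
\end{equation}
\end{proposition}

\begin{proof}
We assume $\eps\le\eta^2/2$. The constants $C,C_i$ below do not depend on $\theta$, $\eta$ or $G$. In each step we fix a center, move it to the origin and write $\omega(r)=\omega(0,r)$. In Steps 1--3 the center is any point of $B_{R_0-8}$. In Steps 4 and 5 it is any point of $B_{R_0-9}$.

\textbf{Step 1. The unit scale.} By \eqref{in} and Lemma \ref{barrier}, $\int_{B_3}(p(t)-C_1)^+\le C\eta$ for $t\le1$. Put $P=p-C_1-1$. Chebyshev's inequality, and \eqref{flux} for $p-C_1$ with $k=1$, give
\begin{equation}\label{top}
\sup_{[0,1]}\int_{B_2\cap\{P>0\}}(1+P)+\int_0^1\!\!\int_{B_2\cap\{P>0\}}|\A_G(\nabla P)|\le C\eta .
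\end{equation}

\textbf{Step 2. An almost monotone quantity.} Let $A\ge1$ be the least number such that
\begin{equation}\label{morrey}
\int_{B_r}P^+(t)\le Ar^n\omega(r)\qquad\text{for all }r\le2,\ t\le1.
\end{equation}
It is finite because $P$ is bounded. Let $\chi$ be a cut-off function for $B_2$ that equals one on $B_1$. For $\rho\le1$ put $\zeta=(1+|x|/\rho)^{-5n/q}\chi$ and $k=k_\rho=C_2A\omega(\rho)$, with $C_2\ge1$ to be chosen. Define
\[
Y_\rho(t)=\int\Phi_k(P)\zeta^q,\qquad\mathcal E(t)=\int\Phi_k''(P)|\nabla P|^q\zeta^q,\qquad Z(t)=\int\frac{H_k(P)\zeta^q}{(\rho+|x|)^q}.
\]
In \eqref{energy} we estimate the part containing $\nabla\chi$ directly, and the rest by Young's inequality. With \eqref{coerc} and $k\ge\eta$ this gives
\begin{equation}\label{Y1}
Y_\rho'+\tfrac14\mathcal E\le CZ+C\rho^{5n}\int_{B_2\cap\{P>0\}}|\A_G(\nabla P)|+C\eps\rho^n/\eta .
\end{equation}
Since $\omega(2^j\rho)\le2^{-j}\omega(\rho)$, \eqref{morrey} implies $\int_{B_2}P^+(\rho+|x|)^{-n}\le CA\omega(\rho)=Ck/C_2$. We now use \eqref{Phi}, $\beta n\le1$, and the inequalities of H\"older and Sobolev:
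\begin{align*}
Z&\le C\|\Gamma_k(P)\zeta\|_{L^{nq/(n-q)}}^q\Big(\int_{B_2}\frac{P^+}{k(\rho+|x|)^n}\Big)^{q/n}\le CC_2^{-q/n}\int|\nabla(\Gamma_k(P)\zeta)|^q\\
&\le CC_2^{-q/n}\Big(\mathcal E+Z+\rho^{5n}\int_{B_2}(P^+)^{q-1}\Big).
\end{align*}
Fix $C_2$ so large that $Z$ is absorbed here and in \eqref{Y1}. By \eqref{top}, for $0\le t_1\le t_2\le1$,
\begin{equation}\label{mono}
Y_\rho(t_2)+c\int_{t_1}^{t_2}(\mathcal E+Z)\,dt\le Y_\rho(t_1)+C\big(\rho^{4n}+\eps\eta^{-2}\big)\rho^n\omega(\rho).
\end{equation}
By \eqref{in} we have $Y_\rho(0)\le C\rho^n\omega(\rho)$. Hence
\begin{equation}\label{bound}
\sup_{[0,1]}Y_\rho+\int_0^1(\mathcal E+Z)\,dt\le C\rho^n\omega(\rho).
\end{equation}

\textbf{Step 3. Proof that $A\le C$.} Let $L\ge1$. For $r\le1/L$, \eqref{bound} with $\rho=Lr$ gives
\[
\int_{B_r}P^+\le Ck_\rho r^n+CY_\rho\le C(A+L^n)r^n\omega(\rho)\le C(A/L+L^n)r^n\omega(r).
\]
For $1/L\le r\le2$ the same bound follows from \eqref{top}. Thus $A\le C(A/L+L^n)$, and a large $L$ gives $A\le C$.

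\textbf{Step 4. The mass at high levels is small at some time.} Let $R\le1$, $k=k_R$ and $m=R^n\omega(R)$. Let $1/\sigma$ be a positive integer. We claim that for some $t_*\in[0,1]$
\begin{equation}\label{decay}
\int_{B_{R/2}}(P(t_*)-C_3k)^+\le C\big(\sigma^{1/q}+\sigma^{-2\kappa}\eta^{\kappa-1}+\eps^2\eta^{-2}\big)m .
\end{equation}
By \eqref{bound} there is an interval $J=[t_*-\sigma,t_*]\subset[0,1]$ such that
\begin{equation}\label{J}
\int_J\int_{B_R}\big(\Phi_k''(P)|\nabla P|^q+R^{-q}H_k(P)\big)\le C\sigma m .
\end{equation}
Let $u\ge0$ solve $u_t=\Delta_qu$ in $B_R\times J$, with zero lateral data and initial value $P^+(t_*-\sigma)$. This initial value has mass at most $Cm$, by Step 3. We have
\begin{equation}\label{u}
\int_J\int_{B_R}\Phi_k''(u+k)|\nabla u|^q\le Cm,\qquad\|\Delta_qu(t_*)\|_{L^1(B_R)}\le Cm/\sigma .
\end{equation}
The first bound comes from the test function $\Phi_k'(u+k)$. For the second, $\Delta_qu(t_*)\in L^2$ is the right derivative of $u$ at $t_*$ \cite{Br}. By \cite{BC}, after time $\sigma$ this derivative has $L^1$-norm at most $2/(a\sigma)$ times the initial mass.

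\emph{(a) Comparison of $P$ with $u$.} Fix a convex $\varphi\in C^2(\R)$ with $\varphi=0$ on $(-\infty,2]$ and $\varphi'=1$ on $[3,\infty)$. Where $P>k$ put
\[
e(P)=k^\beta P^{1-\beta},\qquad z=\frac{P-u}{e(P)},\qquad\vartheta=1-ze'(P),\qquad\Theta(P,u)=e(P)\varphi(z),
\]
and put $\Theta=0$ elsewhere. Since $z\le(P/k)^\beta$, the function $\Theta$ is of class $C^2$ and vanishes outside $\Sigma=\{P>2k,\ P>u\}$. It has bounded first derivatives, and it vanishes at the initial time of $J$. Differentiation gives
\begin{multline}\label{hess}
\nabla\Theta_P\cdot\A_G(\nabla P)+\nabla\Theta_u\cdot\A_\infty(\nabla u)\\
=\frac{\varphi''}e(\vartheta\nabla P-\nabla u)\cdot\big(\vartheta\A_G(\nabla P)-\A_\infty(\nabla u)\big)+e''(\varphi-z\varphi')\,\A_G(\nabla P)\cdot\nabla P .
\end{multline}
The last term is non-negative, because $e''\le0$ and $\varphi\le z\varphi'$.

Where $\varphi''\ne0$ we have $\beta\le\vartheta\le1$ and $1-\vartheta\le3(k/P)^\beta$. Put $X=\vartheta\nabla P$ and $E=\vartheta\A_G(\nabla P)-\A_\infty(X)$. By \eqref{struct},
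\[
|E|\le C|X|^{q-1},\qquad|E|\le\eps|\nabla P|^{q-1-\delta}+C(k/P)^\beta|\nabla P|^{q-1}.
\]
For every vector $W$,
\[
(X-W)\cdot\big(\A_\infty(X)-\A_\infty(W)+E\big)\ge\frac{c|X-W|^2}{(|X|+|X-W|)^a}-|E||X-W|\ge-C|X|^a|E|^2 .
\]
Indeed, the middle expression is non-negative when $|X-W|$ exceeds a large multiple of $|X|$, and otherwise Cauchy's inequality applies. Next,
\[
|\nabla P|^{q-2\delta}\le(k/P)^{2\beta}|\nabla P|^q+(P/k)^{\beta(q-2\delta)/\delta},
\]
and $\beta q\le\delta$. Therefore \eqref{hess} is at least $-C\Phi_k''(P)|\nabla P|^q-C\eps^2/k$.

Test the equations of $P$ and $u$ with $\Theta_P$ and $\Theta_u$, each multiplied by a cut-off function for $B_R$ that equals one on $B_{R/2}$. By \eqref{J},
\[
\int_{B_{R/2}}\Theta(t_*)\le C(\sigma+\eps^2\eta^{-2})m+\frac CR\iint_\Sigma\big(|\nabla P|^{q-1}+|\nabla u|^{q-1}\big).
\]
On $\Sigma$ we have $\Phi_k''(P)^{1-q}\le CH_k(P)$ and $\Phi_k''(P)|\nabla u|^q\le C\Phi_k''(u+k)|\nabla u|^q$. H\"older's inequality with the weight $\Phi_k''(P)$, together with \eqref{J} and \eqref{u}, bounds the last term by $Cm^{1/q'}(\sigma m)^{1/q}$. Thus
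\begin{equation}\label{Theta}
\int_{B_{R/2}}\Theta(t_*)\le C(\sigma^{1/q}+\eps^2\eta^{-2})m .
\end{equation}

\emph{(b) A stationary estimate.} At time $t_*$ put $f=\min\{u,P^+\}\one_{B_R}$. Let $w\in W^{1,q}_0(B_R)$ solve $-\Delta_qw=\sigma^{-2}f$. Test $\Delta_qw-\Delta_qu$ with $\min\{1,j(u-w)^+\}$ and let $j\to\infty$. Monotonicity gives $\sigma^{-2}\int_{\{u>w\}}f\le\|\Delta_qu\|_{L^1}$. On $\{u\le w\}$ we have $f\le w$. So \eqref{u} yields $\int f\le C\sigma m+\int w$.

The potential estimate of \cite{KM}, in the global form \cite[Theorem 2.1]{PV}, states that
\[
w(y)\le C\int_0^{4R}\big(\sigma^{-2}r^{q-n}f(B_r(y))\big)^\kappa\frac{dr}r .
\]
By Step 3 at the center $y\in B_R$, we have $f(B_r(y))\le Cr^n\omega(y,r)$ for $r\le R$. For larger $r$ we have $f(B_r(y))\le CR^n\omega(y,R)$. Lemma \ref{carleson} now gives
\begin{equation}\label{f}
\int f\le C(\sigma+\sigma^{-2\kappa}\eta^{\kappa-1})m .
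\end{equation}
Take $C_3=6^{1/\beta}$. Where $P\ge C_3k$ we have $\Theta\ge P-u-3e(P)\ge P/2-u$, hence $P\le2\Theta+2f$. So \eqref{Theta} and \eqref{f} prove \eqref{decay}.

\textbf{Step 5. Conclusion.} Let $L\ge C_3$. Choose $\sigma$, then $\eta$, then $G_0$, so that the bracket in \eqref{decay} and the number $\eps\eta^{-2}$ are at most $L^{-5n}$. For $\rho\le1/L$ apply Step 4 with $R=L\rho$. Then $C_3k_R\le k_\rho$ and $m\le L^n\rho^n\omega(\rho)$. Using \eqref{decay} in $B_{R/2}$, and \eqref{morrey} on the dyadic annuli outside it, we get $Y_\rho(t_*)\le CL^{-4n}\rho^n\omega(\rho)$. By \eqref{mono} on $[t_*,1]$,
\begin{equation}\label{final}
\int_{B_\rho}\big(P(1)-C\omega(\rho)\big)^+\le CL^{-4n}\rho^n\omega(\rho)\qquad\text{for }\rho\le1/L .
\end{equation}

Let $B_r(x)$ meet $B_{R_0-10}$. If $r\le L^{-2}$, then \eqref{final} at the center $x$ with $\rho=Lr$ gives
\[
\int_{B_r(x)}P^+(1)\le Cr^n\omega(x,Lr)\le CL^{-1}r^n\omega(x,r).
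\]
If $L^{-2}\le r\le1$, cover $B_r(x)\cap B_{R_0-10}$ by $CL^n$ balls of radius $1/L$ centered in this set. At each center $\omega(1/L)\le2L^n\eta$. Hence
\[
\int_{B_r(x)\cap B_{R_0-10}}(P(1)-CL^n)^+\le CL^{-3n}\eta\le CL^{-n}r^n\omega(x,r).
\]
Taking $L$ large in terms of $\theta$ proves \eqref{out}.
\end{proof}

\section{Interior $L^\infty$-estimates for pressure}\label{press}

From now on $p$ is a solution of \eqref{eq} with initial datum $p_0\in L^1_{\rm loc}(U)$. We fix open sets $U'\Subset V\Subset U$ and put
\[
d=\dist(U',\partial V),\qquad V'=\{x:\dist(x,U')<d/2\},\qquad\Rem(t)=(t/d^q)^{1/a}.
\]

\subsection{Upper estimate in the Forchheimer range}

\begin{proposition}\label{upper}
For all $t>0$,
\[
\|p(t)\|_{L^\infty(U')}\le C\big\{\Lambda(t/C;|p_0|\one_V)+\sqrt t+\Rem(t)\big\}.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to bound from above a bounded approximation of $p$. Let $\eta,G_0,C_\theta$ be given by Proposition \ref{step} for $\theta=2^{-n-1-\lambda}$. For a small $\eta_1>0$, rescale by \eqref{scale} about $x_0\in U'$, with $T=3t/4$ and
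\[
M=\eta_1^{-1}\Lambda(\eta_1^aT;|p_0|\one_V)+C\big(\sqrt t+\Rem(t)\big).
\]
We may assume $M<\infty$. If $C$ is large, then $G\ge G_0$ and $21\ell<d/2$. So the rescaled function $u_0$ is a bounded weak solution of \eqref{eqG} in $B_{21}\times[0,4/3]$.

Let $\mu_0=2^{n-1}u_0^+(0)\one_{B_{21}}$. By \eqref{Lscale} and Lemma \ref{trace}, $[\mu_0]\le C\eta_1$. The kernel of $\mathcal J$ is at least $c|x|^{q-n}$ for $|x|\le42$. Taking balls for $E$ in the definition of $[\mu_0]$, we see that $\mu_0$ satisfies \eqref{H} if $\eta_1$ is small. Also, $u_0$ satisfies \eqref{in} with $\omega_{\mu_0}$. Define
\[
u_{j+1}(x,\tau)=2\big(u_j(x/2,1+\tau/4)-C_\theta\big),\qquad\mu_{j+1}(x)=2\theta\mu_j(x/2).
\]
Each $u_j$ solves the same equation \eqref{eqG} in $B_{20+2^j}\times[0,4/3]$. Passing from $\mu_j$ to $\mu_{j+1}$ multiplies the total mass by $2^{n+1}\theta\le1$. It multiplies the constant in the second condition of \eqref{H} by at most $(2^{1+\lambda}\theta)^{\kappa-1}\le1$. So every $\mu_j$ satisfies \eqref{H}. A change of variables gives
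\[
2\theta\,\omega_{\mu_j}(x/2,r/2)\le\omega_{\mu_{j+1}}(x,r).
\]
By induction and Proposition \ref{step}, $u_j$ satisfies \eqref{in} with $R_0=20+2^j$ and $\omega_{\mu_j}$.

In particular, the mean of $u_j^+(0)$ over $B_{2^j}$ is at most $C$. In terms of $u_0$ this implies
\[
\int_{B_1}\Big(u_0\big(\tfrac43(1-4^{-j})\big)-2C_\theta\Big)^+\le C2^{-j}.
\]
Letting $j\to\infty$ gives $u_0(4/3)\le2C_\theta$ in $B_1$. That is, $p(t)\le CM$ in $B_\ell(x_0)$.
\end{proof}

\subsection{Lower estimate in the Forchheimer range}

\begin{proposition}\label{lower}
Let $G>0$. Let $u\ge0$ be the weak solution of \eqref{eqG} in $\Omega\times[0,1]$ with zero lateral data and a bounded initial value $\nu\ge0$. Assume that $\dist(\operatorname{supp}\nu,\partial\Omega)\ge10n$ and $u(1)\le1$. Then
\[
\int_{\R^n}(\mathcal J\nu)^\kappa dx\le C\nu(\R^n).
\]
\end{proposition}

\begin{proof}
All cubes below are dyadic, with side at most one and positive $\nu$-mass. Put $\bar\nu(Q)=\nu(Q)/|Q|$ and $h(Q)=(r_Q^q\bar\nu(Q))^\kappa$. By \eqref{wolff} we have to bound
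\[
S=\sum_Q|Q|h(Q)=\sum_Q\nu(Q)\big(r_Q^q\bar\nu(Q)^a\big)^\kappa .
\]

\textbf{Step 1. Mass balance.} Test the equation with a cut-off function for $2Q$ that equals one on $Q$. Then apply \eqref{flux} to $u+h$ with $k=h$. For all $h,\theta>0$ we obtain
\begin{equation}\label{balance}
\nu(Q)\le C|Q|+\theta\nu(3Q)+C_\theta\frac{h^{q-1}}{r_Q^q}\int_0^1\!\!\int_{3Q}(1+u/h)^\gamma .
\end{equation}
Let $\nu_*$ be the largest mass of a unit cube. For such a cube, Lemma \ref{barrier} gives $\int_{3Q}u(t)\le C(1+\nu_*)$. So \eqref{balance} with $h=1$ and small $\theta$ yields $\nu_*\le C(1+\nu_*)^\gamma$. Hence $\nu_*\le C$.

\textbf{Step 2. Reduction to good cubes.} Fix $b\in(q,\lambda)$. For each $Q$, let $Q^*$ maximize $r_{Q'}^b\bar\nu(Q')$ among the finitely many cubes $Q'$ with $5Q\subset5Q'$. Call $Q$ \emph{good} if it is itself such a maximizer. Every $Q^*$ is good, since inclusion is transitive. Also,
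\begin{equation}\label{dom}
r_Q^q\bar\nu(Q)^a\le(r_Q/r_{Q^*})^{q-ab}\,r_{Q^*}^q\bar\nu(Q^*)^a,\qquad q-ab>0 .
\end{equation}
Let $\mathcal G$ be the family of good cubes with $\bar\nu(Q)>C_4$, where $C_4\ge2^n\nu_*$ is a large constant. A cube $Q\in\mathcal G$ has side at most $1/4$. Each cube $Q'$ of side $4r_Q$ that meets $5Q$ satisfies $5Q\subset5Q'$. Therefore
\begin{equation}\label{doub}
\nu(5Q)\le C\nu(Q)\qquad\text{for }Q\in\mathcal G,
\end{equation}
with $C$ independent of $C_4$.

If $Q^*\notin\mathcal G$, the left-hand side of \eqref{dom} is at most $Cr_Q^{q-ab}$. These cubes contribute at most $C\nu(\R^n)$ to $S$. We group the remaining cubes by $Q^*$ and by side, and use \eqref{dom} and \eqref{doub}. This gives
\[
S\le C\nu(\R^n)+C\sum_{Q\in\mathcal G}|Q|h(Q).
\]

\textbf{Step 3. Summation.} Let $Q\in\mathcal G$. For large $C_4$ and small $\theta$, the first two terms on the right of \eqref{balance} can be absorbed. With $h=c_1h(Q)$ we get
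\[
|Q|\le Cc_1^{q-1}\int_0^1\!\!\int_{3Q}(1+u/h)^\gamma .
\]
Fix $c_1$ so small that the set $\{u\le h\}$ contributes at most $|Q|/2$. Then
\begin{equation}\label{each}
|Q|h(Q)\le C\int_0^1\!\!\int_{3Q\cap\{u>c_1h(Q)\}}h(Q)^{1-\gamma}u^\gamma .
\end{equation}
Suppose that $Q,Q'\in\mathcal G$, $x\in3Q\cap3Q'$ and $r_{Q'}\ge4r_Q$. Then $5Q\subset5Q'$, so
\[
h(Q)\ge(r_{Q'}/r_Q)^{(b-q)\kappa}h(Q').
\]
Consequently, for fixed $x$, a bounded number of cubes $Q\in\mathcal G$ with $x\in3Q$ have $h(Q)$ in any given interval $[2^i,2^{i+1})$. The sum of $h(Q)^{1-\gamma}$ over those with $c_1h(Q)<u(x,t)$ is thus at most $Cu(x,t)^{1-\gamma}$. Summing \eqref{each} gives
\[
\sum_{Q\in\mathcal G}|Q|h(Q)\le C\int_0^1\!\!\int_\Omega u\le C\nu(\R^n).\qedhere
\]
\end{proof}

\subsection{The Darcy range and the two-sided estimate}

Where $|\nabla p|\le C$, equation \eqref{eq} is a linear, uniformly parabolic equation with the measurable coefficient $K(|\nabla p|)$. Moser's estimate \cite{Mo} then bounds $|p|$ on a cylinder by its $L^1$-norm on a larger one.

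\begin{lemma}\label{tail}
Let $L\ge8$, and let $v$ be a weak solution of \eqref{eq} in $B_L\times[0,1]$ with $v(0)=0$. Then
\[
\sup_{[0,1]}\int_{B_1}|v|+\int_0^1\!\!\int_{B_1}|\nabla v|\le Ce^{-L/2}S,\qquad\text{where } S=\sup_{[0,1]}\int_{B_L}|v| .
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero to negative times. By Lemmas \ref{barrier} and \ref{grad}, $|v|\le C$ in $B_{L-1}$ and $|\nabla v|\le C$ in $B_{L-2}$. By Moser's estimate, $|v|\le CS$ in $B_{L-3}$. Let $\zeta=(e^{-|x|}-e^{3-L})^+$, so that $|\nabla\zeta|\le\zeta+e^{3-L}$. Testing with $v\zeta^2$ gives
\[
\frac d{dt}\int v^2\zeta^2+c\int|\nabla v|^2\zeta^2\le C\int v^2\zeta^2+CL^ne^{-2L}S^2 .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{theorem}\label{main}
There is $C=C(n,g)$ such that the following hold for all $t>0$.

{\rm(i)} For every $p_0\in L^1_{\rm loc}(U)$,
\begin{equation}\label{up}
\|p(t)\|_{L^\infty(U')}\le C\big\{\N(t/C;|p_0|\one_V)+\Rem(t)\big\}.
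\end{equation}

{\rm(ii)} If $p_0\ge0$ in $V$, then
\begin{equation}\label{low}
\N(Ct;p_0\one_{U'})\le C\big\{\|p(t)\|_{L^\infty(V)}+\Rem(t)\big\}.
\end{equation}

{\rm(iii)} If $U=\R^n$ and $p_0\ge0$, then $C^{-1}\N(Ct;p_0)\le\|p(t)\|_{L^\infty(\R^n)}\le C\N(t/C;p_0)$.
\end{theorem}

\begin{proof}
All terms transform in the same way under parabolic scaling, so we take $t=1$. The quantity $D(t;f)$ changes by a bounded factor when $t$ does.

(i) If $\Lambda(1/C;|p_0|\one_V)\ge1$ or $d\le C$, then \eqref{up} follows from Proposition \ref{upper}. So assume that this value of $\Lambda$ is less than one and that $d$ is large. We work with a bounded approximation, still denoted by $p$. Put
\[
D=D(1;|p_0|\one_V),\qquad m(y)=\sup_{[0,1]}\int_{B_1(y)}|p| .
\]
By Lemma \ref{barrier}, $m\le C(1+D)$ on $V'$. For $y\in V'$ let $v$ solve \eqref{eq} in $B_L(y)$, with the lateral data of $p$ and with $v(0)=0$. By contraction, $\int_{B_L(y)}|p-v|\le CL^nD$. Lemma \ref{tail} with a large fixed $L$ gives
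\[
m(y)\le CD+\tfrac12\sup_{|y'-y|\le L}m(y').
\]
After iteration, $m\le CD+C2^{-d/(4L)}\le C(D+d^{-\lambda})$ within distance $3$ of $U'$.

On this set $|p|\le C$ for $1/2\le t\le1$, by Proposition \ref{upper}. By Lemma \ref{grad}, $|\nabla p|\le C$ within distance $2$ of $U'$ for $3/4\le t\le1$. Moser's estimate gives $|p(1)|\le C(D+d^{-\lambda})$ on $U'$, which is \eqref{up}.

(ii) Let $E$ be compact, $i>0$ and $\nu=\min\{p_0,i\}\one_{E\cap U'}$. Let $u$ solve \eqref{eq} in $V'$ with zero lateral data and $u(0)=\nu$. By Lemma \ref{barrier}, the bounded approximations satisfy $p^j\ge-C\Rem(1)$ in $V'\times[0,1]$. Hence $u\le p^j+C\Rem(1)$ for $j\ge i$, and so
\[
u(1)\le M:=\|p(1)\|_{L^\infty(V)}+C\Rem(1).
\]
Assume $M<\infty$ and rescale by \eqref{scale} with $T=1$. If $C$ is large then $10n\ell\le d/2$, so Proposition \ref{lower} applies. Let $i\to\infty$. Since $E$ is arbitrary, the rescaling $\tilde f$ of $p_0\one_{U'}$ satisfies $[\tilde f]\le C$. Lemma \ref{trace} and \eqref{Lscale} give
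\begin{equation}\label{lowL}
\Lambda(C;p_0\one_{U'})\le CM .
\end{equation}

It remains to bound $D(1;p_0\one_{U'})$. Take $E=\overline{B_1(y)}$, let $L$ be a large constant, and suppose first that $d\ge8L$. Test the equation of $u$ with a cut-off function for $B_{2L+1}(y)$ that equals one on $B_{2L}(y)$. Cover the annulus between these balls by $CL^n$ unit balls, and apply Lemma \ref{tail} around each of them. Since $|\A(\nabla u)|\le C|\nabla u|$,
\[
\nu(\R^n)\le CL^nM+CL^ne^{-L/2}\nu(\R^n).
\]
Thus $\nu(\R^n)\le CM$ for large $L$, and we let $i\to\infty$. If $d<8L$, then $M\ge c$. Translates of a fixed bump function in \eqref{Lam}, together with \eqref{lowL}, give $D(1;p_0\one_{U'})\le C(M+1)\le CM$.

(iii) Take $U'=B_R$ and $V=B_{2R}$, and let $R\to\infty$.
\end{proof}

Since $D$ and $\Rem$ are always finite, Theorem \ref{main} decides when the pressure is bounded.

\begin{corollary}\label{iff}
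Let $p_0\ge0$.

{\rm(i)} One has $p(t)\in L^\infty_{\rm loc}(U)$ for all $t>0$ if and only if $\Lambda(t;p_0\one_V)<\infty$ for all $t>0$ and all $V\Subset U$.

{\rm(ii)} For $x_0\in U$, the two times
\[
\inf\{t:p(t)\text{ is bounded near }x_0\}\quad\text{and}\quad\inf\{t:\Lambda(t;p_0\one_{B_r(x_0)})<\infty\text{ for some }r>0\}
\]
are comparable in $[0,\infty]$, with constants that depend only on $n$ and $g$.
\end{corollary}

The next corollary evaluates $\N$ on specific classes of data.

\begin{corollary}\label{classes}
Let $0\le f\in L^1(\R^n)$.

{\rm(i)} Suppose that $f(B_r(x))\le Fr^{n-\sigma}$ for all balls, where $0<\sigma<\lambda$. Then
\[
\Lambda(t;f)\le C_\sigma\big(F^qt^{-\sigma}\big)^{1/(q-a\sigma)},\qquad D(t;f)\le Ft^{-\sigma/2}.
\]

{\rm(ii)} If $\alpha_*>1$ and $f\in L^{\alpha_*}$, then $\Lambda(t;f)\le M$ whenever $\|(f-M)^+\|_{L^{\alpha_*}}\le ct^{1/a}$. In particular, $\Lambda(t;f)$ is finite for all $t>0$.
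\end{corollary}

\begin{proof}
(i) Rescale with $T=t$. The new Morrey constant is $\tilde F=F\ell^{-\sigma}/M$. For $\nu\le\tilde f$, the sum in \eqref{wolff} is at most
\[
C\tilde F^{\kappa-1}\sum_Q\nu(Q)r_Q^{(q-a\sigma)\kappa}\le C_\sigma\tilde F^{\kappa-1}\nu(\R^n).
\]
So $[\tilde f]\le C_\sigma\tilde F$. Choose $M$ so that $\tilde F$ is a small constant, and apply Lemma \ref{trace}(i) and \eqref{Lscale}. The bound for $D$ is immediate.

(ii) By the inequalities of H\"older and Sobolev,
$\int(f-M)^+|\phi|^s\le C\|(f-M)^+\|_{L^{\alpha_*}}\|(-\Delta)^{q/2}\phi\|_{L^s}^s$.
\end{proof}

With $\sigma=n/\alpha$, part (i) covers $L^\alpha$ for all $\alpha\ge1$ with $\alpha>\alpha_*$. It also covers data that lie in no $L^\alpha_{\rm loc}$ with $\alpha>1$. For example, an integrable function of one coordinate satisfies its hypothesis with $\sigma=1<\lambda$, whatever the degree of $g$.

\section{Interior estimates for derivatives of pressure}\label{deriv}

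\begin{theorem}\label{derivs}
There is $C=C(n,g)$ with the following property. Suppose that
\[
M=\N(t/C;|p_0|\one_V)+\Rem(t)<\infty,\qquad\text{and put}\quad L=\frac M{\sqrt t}+\Big(\frac{M^2}t\Big)^{1/q}.
\]
Then $p$ is a classical solution in $U'\times[7t/8,t]$, and
\[
\|\nabla p(t)\|_{L^\infty(U')}\le CL,\qquad\|p_t(t)\|_{L^\infty(U')}+\|\nabla^2p(t)\|_{L^\infty(U')}\le\frac{C_L}{\min\{d,\sqrt t\}},
\]
where $C_L$ depends only on $n$, $g$ and an upper bound for $L$.
\end{theorem}

\begin{proof}
By \eqref{up} with $V'$ in place of $U'$, the bounded approximations satisfy $|p^j|\le CM$ in $V'\times[t/2,t]$. Since $M\ge\Rem(t)$, we have $M/d\le(M^2/t)^{1/q}$. Lemma \ref{grad} gives $|\nabla p^j|\le CL$ within distance $d/4$ of $U'$, for times in $[3t/4,t]$. There the equation is uniformly parabolic, and the Jacobian of $\A$ is H\"older continuous. We apply the interior H\"older estimate for the gradient and the Schauder estimates \cite{LSU} on parabolic cylinders of radius $c\min\{d,\sqrt t\}$. They give the remaining bounds, with H\"older seminorms, uniformly in $j$. Now let $j\to\infty$.
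\end{proof}

\section{Asymptotic estimates}\label{large}

When $\alpha_*>1$, Theorem \ref{main} shows that the $L^1$-norm of the data does not control the maximum at any fixed time. The $L^1$-norm of the solution does control it in the limit.

\begin{theorem}\label{asym}
Assume that $\Lambda(t_0;|p_0|\one_V)<\infty$ for some $t_0>0$, and let $m=\limsup_{t\to\infty}\|p(t)\|_{L^1(V)}$. Then
\begin{equation}\label{lin}
\limsup_{t\to\infty}\big(\|p(t)\|_{L^\infty(U')}+\|\nabla p(t)\|_{L^\infty(U')}\big)\le C_d\,m,
\end{equation}
where $C_d$ depends only on $n$, $g$ and $d$.
\end{theorem}

\begin{proof}
Assume $m<\infty$. By Theorems \ref{main} and \ref{derivs} there are $t_1,C_*>0$, depending on the solution, such that $p$ is classical in $V\times[t_1,\infty)$ and
\begin{equation}\label{growth}
\|p(t)\|_{L^\infty(V')}\le C_*t^{1/a},\qquad\|p(t)\|_{L^1(V)}\le1+m\qquad\text{for }t\ge t_1 .
\end{equation}
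For constants $\theta,L$ to be chosen, put
\[
S_j=2^jS,\qquad\rho_j=\big(L(1+m)/S_j\big)^{1/n},\qquad T_j=\theta S_j^a\rho_j^q .
\]
Here $S=C(L,d)(1+m)\ge1$ is so large that $\sum_{j\ge0}\rho_j<\min\{1,d/2\}$.

\textbf{Step 1.} Suppose that $B_{\rho_j}(x)\subset V'$, $t-T_j\ge t_1$, and $|p(t-T_j)|\le S_{j+1}$ in $B_{\rho_j}(x)$. We claim that $|p(x,t)|\le S_j$. On every ball of radius $r$, the function $f=|p(t-T_j)|\one_{B_{\rho_j}(x)}$ has mass at most
\[
\min\{CS_jr^n,1+m\}\le CL^{-1/n}S_j\rho_j\,r^{n-1}.
\]
Apply Proposition \ref{upper} from time $t-T_j$, and Corollary \ref{classes}(i) with $\sigma=1$. Since $\rho_j\le S_j$, we get
\[
|p(x,t)|\le C\big\{(L^{-q/n}\theta^{-1})^{1/(q-a)}+\theta^{1/2}+\theta^{1/a}\big\}S_j .
\]
Choosing $\theta$ small and then $L$ large proves the claim.

\textbf{Step 2.} Suppose that $|p(x_0,t)|>S$ for some $x_0\in U'$. Let $J\ge0$ be the least integer with $S_J>C_*t^{1/a}$. Each $T_j$ is a fixed multiple of $S_j^{a-q/n}$, and $J=O(\log t)$. Therefore, as $t\to\infty$,
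\[
\sum_{j<J}T_j=O\big((1+t^{1-\lambda/n})\log t\big)=o(t).
\]
For large $t$ this sum is less than $t-t_1$, so Step 1 can be used $J$ times backward in time. It produces a point of $V'\times[t_1,t]$ where $|p|>S_J$. This contradicts \eqref{growth}. Hence $|p|\le C_d(1+m)$ on $U'$ for large $t$.

\textbf{Step 3.} The same bound holds on $V'$, by Step 2 with $V'$ in place of $U'$. Lemma \ref{grad} with $T=(1+m)^a$ gives $|\nabla p|\le C_d(1+m)$ within distance $d/4$ of $U'$, for large $t$. This proves \eqref{lin} if $m\ge1$. If $m<1$, the equation is uniformly parabolic there. Moser's estimate then gives $\limsup\|p(t)\|_{L^\infty}\le C_dm$ within distance $d/8$ of $U'$, and Lemma \ref{grad} with $T=1$ gives the gradient bound.
\end{proof}

The stationary solutions $p=mx_1$ show that the power one in \eqref{lin} is optimal. The hypothesis on $\Lambda$ cannot be dropped. Indeed, if $p_0\ge0$ and $\Lambda(t;p_0\one_{U''})=\infty$ for all $t$ and some $U''\Subset U'$, then $p(t)$ is never bounded on $U'$, by \eqref{low}.

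Finally, we return to the Dirichlet problem of \cite{HK1} in a bounded $C^2$ domain $U$. Let $\Psi$ be the extension of the boundary data, and let
\[
A(\alpha)=\limsup_{t\to\infty}\Big(\|\nabla\Psi(t)\|_{L^{\alpha q/2}(U)}^{\alpha-a}+\|\Psi_t(t)\|_{L^\alpha(U)}^{(\alpha-a)/(1-a)}\Big).
\]

\begin{corollary}
Let $\alpha\ge\max\{2,\alpha_*\}$, $p_0,\Psi(0)\in L^\alpha(U)$ and $A(\alpha)<\infty$. Then
\[
\limsup_{t\to\infty}\|p(t)\|_{W^{1,\infty}(U')}\le C\Big(1+A(\alpha)^{\frac1{\alpha-a}}+\limsup_{t\to\infty}\|\Psi(t)\|_{L^1(U)}\Big),
\]
where $C$ depends also on $\alpha$, $U$ and $U'$.
\end{corollary}

\begin{proof}
By Corollary \ref{classes}, $\Lambda$ is finite. By \cite[Theorem 4.3]{HIKS}, restated as \cite[Theorem 3.1]{HK1}, we have $\limsup_{t\to\infty}\|p(t)-\Psi(t)\|_{L^\alpha(U)}\le C(1+A(\alpha)^{1/(\alpha-a)})$. Now apply Theorem \ref{asym}.
\end{proof}

In \cite{HK1} the case $\alpha=\alpha_*$ is excluded, and the corresponding bracket in the estimate for $p$ carries the exponent $\alpha^2/((\alpha-a)(\alpha-\alpha_*))>1$. The estimate there for $\nabla p$ has a further exponent and an additional factor.

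\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{barrier}]
By scaling take $R=1$. The function $b=(1-|x|^{q'})^{-\lambda}$ is convex on $B_1$, and
\[
|\nabla b|=\lambda q'|x|^\kappa b^{1+1/\lambda},\qquad\Delta b\le C|x|^{\kappa-1}b^{1+2/\lambda}.
\]
Hence $|\nabla b|^{-a}\Delta b\le Cb$. Write $\A_G(y)=K_G(|y|)y$, so that $K_G'\le0$ and $K_G(\xi)\le\xi^{-a}$. For $\tau>0$ let $W=C_1(t+\tau)^sb$. If $C_1$ is large, then
\[
\nabla\cdot\A_G(\nabla W)\le|\nabla W|^{-a}\Delta W\le CC_1^{1-a}(t+\tau)^{s-1}b\le W_t .
\]
On $\{p>W\}$ we have $|\nabla W|^q+W_t^2\le C_{\tau,T}\,p^2$, because $q(1+1/\lambda)=2$. So $(p-W)^+$ is the limit in $L^q(0,T;W^{1,q}(B_1))$ of the compactly supported functions $(\min\{p,j\}-W)^+$, and the usual $L^1$-comparison applies. It gives $\int_{B_1}(p-W)^+(t)\le\int_{B_1}p^+(0)$. Let $\tau\to0$ and note that $b\le C$ on $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grad}]
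On a slightly smaller cylinder, solve the equation with $K+1/j$ in place of $K$, and with a mollification of $p$ as data. These solutions are bounded by $M$. They are classical in the interior \cite{LSU}, and smooth where the gradient does not vanish. By monotonicity they converge to $p$ when first $j\to\infty$ and then the mollification is removed. Below we use only $1/K\le C(1+\xi^a)$ and the last two properties in \eqref{K}, and these hold for $K+1/j$ as well. So we may assume that $p$ is classical.

Let $\xi=|\nabla p|$ and $\mathcal Lw=\nabla\cdot(\A'(\nabla p)\nabla w)-w_t$. Where $\xi>0$, \eqref{K} gives
\[
\mathcal L\xi^2\ge2(1-a)K|\nabla^2p|^2,\qquad|\mathcal Lp|\le CK|\nabla^2p|,\qquad|\nabla(\A'(\nabla p))|\le CK|\nabla^2p|/\xi .
\]
Let $\zeta$ be a standard space-time cut-off function that equals one on $B_{R/2}\times[T/2,T]$. By Cauchy's inequality,
\begin{align*}
\mathcal L(\zeta^2\xi^2)&\ge(1-a)K\zeta^2|\nabla^2p|^2-C\xi^2\big(KR^{-2}+\zeta T^{-1}\big),\\
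\mathcal Lp^2&\ge2(1-a)K\xi^2-CMK|\nabla^2p| .
\end{align*}
Let $Z=\max\zeta^2\xi^2$, which we may assume positive, and let $B=\sigma Z/M^2$ with $0<\sigma\le1/2$. At a maximum point of $\zeta^2\xi^2+Bp^2$ we have $\zeta^2\xi^2\ge Z/2$ and $\mathcal L(\zeta^2\xi^2+Bp^2)\le0$. At this point
\[
CBM|\nabla^2p|\le(1-a)\zeta^2|\nabla^2p|^2+CB^2M^2\zeta^{-2}\le(1-a)\zeta^2|\nabla^2p|^2+C\sigma B\xi^2 .
\]
For a small fixed $\sigma$ we obtain $B\le C(R^{-2}+\zeta/(TK))$. Therefore
\[
Z\le CM^2\big(R^{-2}+T^{-1}+T^{-1}Z^{a/2}\big),
\]
and the estimate follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
\bibitem{ABHI} E. Aulisa, L. Bloshanskaya, L. Hoang, and A. Ibragimov. Analysis of generalized Forchheimer flows of compressible fluids in porous media. \emph{J. Math. Phys.}, 50:103102, 2009.
\bibitem{BC} P. B\'enilan and M.~G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, 23--39. Johns Hopkins Univ. Press, 1981.
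\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza, and N. Liao. Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients. arXiv:2601.08466.
\bibitem{BIV} M. Bonforte, R.~G. Iagar, and J.~L. V\'azquez. Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation. \emph{Adv. Math.}, 224:2151--2215, 2010.
\bibitem{Br} H. Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{DH} E. DiBenedetto and M.~A. Herrero. Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$. \emph{Arch. Rational Mech. Anal.}, 111:225--290, 1990.
\bibitem{HIKS} L. Hoang, A. Ibragimov, T. Kieu, and Z. Sobol. Stability of solutions to generalized Forchheimer equations of any degree. \emph{J. Math. Sci.}, 210:476--544, 2015.
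\bibitem{HK1} L.~T. Hoang and T.~T. Kieu. Interior estimates for generalized Forchheimer flows of slightly compressible fluids. arXiv:1404.6517.
\bibitem{HK2} L. Hoang and T. Kieu. Global estimates for generalized Forchheimer flows of slightly compressible fluids. arXiv:1502.04732.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.}, 172:137--161, 1994.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Uraltseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{Li} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.
\bibitem{Mo} J. Moser. On a pointwise estimate for parabolic differential equations. \emph{Comm. Pure Appl. Math.}, 24:727--740, 1971.
\bibitem{PV} N.~C. Phuc and I.~E. Verbitsky. Quasilinear and Hessian equations of Lane--Emden type. \emph{Ann. of Math.}, 168:859--914, 2008.
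\bibitem{Pi} M. Pierre. Nonlinear fast diffusion with measures as data. In \emph{Nonlinear Parabolic Equations: Qualitative Properties of Solutions}, Pitman Res. Notes Math. 149, 179--188, 1987.
\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton Univ. Press, 1970.
\bibitem{V} J.~L. V\'azquez. \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}. Oxford Univ. Press, 2006.
\end{thebibliography}

\end{document}
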